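\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}

\title{The Robertson Condition, KEM Webs and The Separation of The Hamilton-Jacobi Equation Beyond Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rajaratnam and McLenaghan showed that each orthogonal separable web in a space of constant curvature is a KEM web, that is, it is generated recursively by concircular tensors. We replace constant curvature by a necessary and sufficient curvature condition, valid in every dimension and signature. The main step is that the Robertson condition on a St\"ackel metric forces the whole curvature operator to be diagonal. This determines all orthogonal separable coordinates for the Helmholtz equation and all Einstein metrics of St\"ackel form. It also shows that the theorem of Rajaratnam and McLenaghan holds in every locally symmetric space. Finally we drop orthogonality for Riemannian symmetric spaces, and prove that they admit separable coordinates only if they are local products of real and complex space forms.
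\end{abstract}

\noindent\textbf{List of New Results}

\smallskip\noindent
Theorem \ref{thm:rob}: The Robertson condition implies diagonal curvature\\
Theorem \ref{thm:kem}: Curvature characterization of KEM webs\\
Theorem \ref{thm:sym}: Separable webs in locally symmetric spaces\\
Theorem \ref{thm:ein}: Separable webs in Einstein manifolds\\
Theorem \ref{thm:non}: Separation in Riemannian symmetric spaces

\section{Introduction}

Robertson \cite{Rob} and Eisenhart \cite{Eis} proved that the Helmholtz equation separates in orthogonal coordinates exactly when the geodesic Hamilton-Jacobi equation does and the Ricci tensor is diagonal. The last requirement is the \emph{Robertson condition}. In order to integrate the separability equations, Eisenhart assumed more, namely that the curvature operator on $2$-forms is diagonal. This \emph{diagonal curvature} condition is automatic in constant curvature, and the classification of Kalnins and Miller \cite{Kal} rests on it.

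A few terms are needed to describe later work. The coordinate lines of orthogonal separable coordinates form a \emph{separable web}. A symmetric tensor $L$ is \emph{concircular} if $\nabla_vL=\alpha\odot v$ for some vector field $\alpha$ and all $v$. A \emph{Kalnins-Eisenhart-Miller (KEM) web} is one obtained by diagonalizing a concircular tensor and repeating the construction on the leaves of its multidimensional eigenspaces.

The main theorem of Rajaratnam and McLenaghan \cite{RMa} says that in constant curvature all separable webs are KEM webs. It makes their BEKM separation algorithm a complete test for the orthogonal separability of a potential in such spaces. They gave the proof for arbitrary signature in \cite{RMb}, where they classified the separable webs with diagonal curvature. They also found that diagonal curvature is necessary, but not sufficient, for a web to be KEM. Bolsinov, Konyaev and Matveev \cite{BKM} have since given an explicit list for constant curvature, including complex coordinates.

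Less is known under the Robertson condition alone. In dimension at most three it is trivially equivalent to diagonal curvature. The Helmholtz equation in dimension four was studied by Boyer, Kalnins and Miller \cite{BKM78}. In general dimension the closest result we know is due to B{\l}aszak, Doma\'nski, Sergyeyev and Szablikowski \cite{BDSS}, who showed that for St\"ackel matrices with monomial entries it singles out the Benenti systems. Among symmetric spaces, those of rank one were treated by Gauduchon and Moroianu \cite{GM} and by Bolsinov, Dullin, Matveev and Nikolayevsky \cite{BDMN}. The latter authors proposed higher rank as a problem for further study.

In this article we find the exact hypothesis for the theorem of \cite{RMa}. Theorem \ref{thm:kem} states that on an arbitrary pseudo-Riemannian manifold a separable web is a KEM web if and only if, for all distinct $i,j,k$ and with no summation,
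\begin{equation}\label{eq:main}
R_{ij}=0\qquad\text{and}\qquad \nabla_jR^{jk}{}_{ik}=\nabla_kR^{kj}{}_{ij}.
\end{equation}
The two conditions are independent. As in \cite{RMa}, such statements are local and refer to an open dense set of points.

The key is Theorem \ref{thm:rob}: \emph{for separable webs, the Robertson condition and diagonal curvature are equivalent in every dimension}. Moreover both hold whenever the Ricci tensor is a conformal Killing tensor. Each off-diagonal Ricci component is a sum of $n-2$ curvature components, and we show that these cannot cancel because the leading coefficients at their poles have the same sign. A smooth metric has no poles, so we produce them algebraically, as prime ideals in a ring built from its Taylor series.

The applications are in Section \ref{sec:app}. In a locally symmetric space of any signature all separable webs are KEM webs (Theorem \ref{thm:sym}). This fails for Einstein manifolds, and Theorem \ref{thm:ein} lists all Einstein metrics with a separable web, including the exceptions. Lastly, Theorem \ref{thm:non} determines the Riemannian symmetric spaces of any rank that admit separable coordinates, orthogonal or not.

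\section{Preliminaries and Notation}

Throughout, $(M,g)$ is a smooth pseudo-Riemannian manifold of dimension $n$. Coordinate domains are products of intervals and are shrunk when convenient. The summation convention is not used.

\subsection{Orthogonal Separation and Curvature}

For $g=\sum_i g_{ii}\,dx_i^2$ put $b_{ki}=\p_i\log|g_{kk}|$. The non-zero Christoffel symbols are $\Gamma^k_{ki}=\Gamma^k_{ik}=\frac12b_{ki}$ and $\Gamma^l_{ii}=-\frac12g^{ll}g_{ii}b_{il}$ for $l\ne i$. The web is separable if and only if the Levi-Civita equations hold \cite{Eis,RMb}: for distinct indices,
\begin{align}
\p_ib_{ij}&=-b_{ij}b_{ji},\label{eq:lc1}\\
\p_jb_{ki}&=b_{ki}b_{kj}-b_{ki}b_{ij}-b_{kj}b_{ji}.\label{eq:lc2}
\end{align}

Curvature components with four distinct indices vanish in any orthogonal coordinates. The sectional curvatures $K_{ij}=R^{ij}{}_{ij}$ are given by
\begin{equation}\label{eq:K}
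-4K_{ij}=g^{ii}(2\p_ib_{ji}+b_{ji}^2-b_{ji}b_{ii})+g^{jj}(2\p_jb_{ij}+b_{ij}^2-b_{ij}b_{jj})+\sum_{l\ne i,j}g^{ll}b_{il}b_{jl},
\end{equation}
and we write $r_i:=g^{ii}R_{ii}=\sum_{k\ne i}K_{ik}$. For a separable web the remaining components are \cite{Eis}
\begin{equation}\label{eq:off}
R^k{}_{ikj}=-\tfrac34\,\p_jb_{ki},\qquad R_{ij}=-\tfrac34\sum_{k\ne i,j}\p_jb_{ki}.
\end{equation}
Hence a separable web has diagonal curvature if and only if
\begin{equation}\label{eq:dc}
\p_jb_{ki}=0\quad\text{for all distinct }i,j,k.
\end{equation}

We call a point \emph{regular} if each $b_{ki}$ with $k\neq i$ is either non-zero there or vanishes on a neighborhood. Regular points form an open dense set.

\subsection{Concircular tensors and KEM webs}

Let $L$ be diagonal in the coordinates, with eigenfunctions $\lambda_1,\dots,\lambda_n$. Writing out $\nabla_vL=\alpha\odot v$ shows that $L$ is concircular if and only if
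\begin{equation}\label{eq:ct}
\p_i\lambda_k=0,\qquad \p_i\lambda_i=(\lambda_i-\lambda_k)\,b_{ki}\qquad(k\ne i).
\end{equation}
Eigenspaces are assumed to have constant dimension. The following is the definition of \cite[Section 6.2]{RMa} in adapted coordinates.

\begin{definition}[KEM web]
A one-dimensional web is a KEM web. For $n>1$, an orthogonal web is a KEM web if it diagonalizes a concircular tensor $L$, not a multiple of the metric, and induces a KEM web on a leaf of each multidimensional eigenspace of $L$.
\end{definition}

\section{The Robertson Condition}

We first restrict the metric to a coordinate surface, and then study the resulting functions algebraically.

\subsection{Preliminaries}

\begin{lemma}[Coordinate surfaces]\label{lem:slice}
Fix $i\ne j$ in a separable web. There are nowhere zero functions $\alpha$, $\beta$, $F_0$ and $F_k$ $(k\ne i,j)$ such that
\[
g_{ii}=\alpha F_0,\qquad g_{jj}=\beta F_0,\qquad g_{kk}=F_0/F_k,
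\]
where $\p_j\alpha=\p_i\beta=0$ and $\p_i\p_jF_0=\p_i\p_jF_k=0$. Consequently
\begin{equation}\label{eq:q}
\p_jb_{ki}=q(F_k)-q(F_0),\qquad q(F):=\frac{\p_iF\,\p_jF}{F^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:lc1}, $\p_i\p_j\log|g_{ii}/g_{jj}|=0$. This gives $\alpha,\beta,F_0$, with $b_{ij}=\p_jF_0/F_0$ and $b_{ji}=\p_iF_0/F_0$. Then \eqref{eq:lc1} reads $\p_i\p_jF_0=0$. For $F_k:=F_0/g_{kk}$ we obtain
\[
\p_i\p_jF_k/F_k=-b_{ij}b_{ji}-\p_jb_{ki}+(b_{ji}-b_{ki})(b_{ij}-b_{kj}),
\]
which vanishes by \eqref{eq:lc2}. Finally, $q(F)=-\p_i\p_j\log|F|$ when $\p_i\p_jF=0$.
\end{proof}

Let $\Bbbk$ be a field of characteristic zero. Let $\A$ be the subring of the field $\Bbbk((x))((y))$ generated by the Laurent series fields $\Bbbk((x))$ and $\Bbbk((y))$. Comparing coefficients of powers of $y$ shows that $\A=\Bbbk((x))\otimes_\Bbbk\Bbbk((y))$. By a \emph{split element} we mean a non-zero $F=X+Y$ with $X\in\Bbbk((x))$ and $Y\in\Bbbk((y))$. We call it \emph{mixed} if $X'\neq0$ and $Y'\ne0$, and we put $q(F)=X'Y'/F^2$.

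\begin{lemma}[Split elements]\label{lem:alg}
Let $F$ and $\tilde F$ be split elements.
\begin{enumerate}
\item If $F$ is mixed, then $(F)$ is a proper radical ideal of $\A$. Otherwise $F$ is a unit.
\item If $(F)=(\tilde F)$, then $q(F)=q(\tilde F)$.
\item Let $s$ be mixed, let $\mathfrak p$ be a prime ideal minimal over $(s)$, and let $\cO=\A_{\mathfrak p}$. Then the maximal ideal of $\cO$ is $s\cO$, and $F$ is $s^\omega$ times a unit of $\cO$, with $\omega\in\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $F$ is not mixed, it lies in one of the two fields and is a unit. If it is mixed, $X$ and $Y$ are transcendental over $\Bbbk$, as one sees by differentiating a minimal polynomial. Embed $E=\Bbbk(t)$ in the two fields by $t\mapsto X$ and $t\mapsto-Y$. Then
\[
\A/(F)=\Bbbk((x))\otimes_E\Bbbk((y)).
\]
A tensor product of fields over a field of characteristic zero is non-zero and reduced.

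(2) If both elements are units, both sides vanish. Otherwise both are mixed, and $\tilde X\otimes1+1\otimes\tilde Y=0$ in the above tensor product over $E$. So $1$ and $\tilde X$ are linearly dependent over $E$. Thus $\tilde X=\phi(X)$ for a rational function $\phi$, and then $\tilde Y=-\phi(-Y)$. By symmetry $X\in\Bbbk(\tilde X)$, so $\phi(t)=(at+b)/(ct+d)$. Hence
\[
\tilde F=\frac{(ad-bc)\,F}{(cX+d)(d-cY)}.
\]
Applying the mixed logarithmic derivative gives $q(\tilde F)=q(F)$.

(3) The ring $\cO/s\cO$ is reduced and has only one prime ideal, so it is a field. If $F$ is not a unit of $\cO$, then it is mixed and $F=su$ with $u\in\cO$. The element $X'=u\,\p_xs+s\,\p_xu$ is a unit, and therefore so is $u$.
\end{proof}

\subsection{Diagonal Curvature}

Recall that the Ricci tensor is a \emph{conformal Killing tensor} if $\nabla_{(a}R_{bc)}=c_{(a}g_{bc)}$ for some $1$-form $c$. This includes all metrics with parallel Ricci tensor.

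\begin{theorem}[The Robertson condition implies diagonal curvature]\label{thm:rob}
A separable web has diagonal curvature if and only if the Ricci tensor is diagonal in it. If the Ricci tensor is a conformal Killing tensor, then every separable web has diagonal curvature.
\end{theorem}

\begin{proof}
Diagonal curvature clearly implies that the Ricci tensor is diagonal. Suppose now that the Ricci tensor is either diagonal or conformal Killing. Fix $i\ne j$ and a point of $M$, which we take as origin. We prove that the Taylor series of $\p_jb_{ki}$ at this point vanishes for each $k\ne i,j$. Since the point is arbitrary, this gives \eqref{eq:dc}.

Replace all functions by their Taylor series. Let $\Bbbk$ be the fraction field of $\R[[x_l:l\ne i,j]]$, and put $x=x_i$, $y=x_j$. Every $\p_l$ is a derivation of $\A$ and of its localizations. In Lemma \ref{lem:slice}, $\alpha$ and $\beta$ are units of $\A$, and $\mathcal F=\{F_0\}\cup\{F_k\}$ is a family of split elements.

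Let $s$ be any mixed member of $\mathcal F$, and let $\mathfrak p$ and $\cO$ be as in Lemma \ref{lem:alg}(3). Denote the exponents of $F_0,F_k$ by $\omega_0,\omega_k$. Then $g_{ll}$ is $s^{\nu_l}$ times a unit, where
\[
\nu_i=\nu_j=\nu:=\omega_0,\qquad \nu_k=\nu-\omega_k\quad(k\ne i,j).
\]
Put $N=\sum_{k\ne i,j}\nu_k$. We claim that $N=0$.

Write $s_l=\p_ls$, and note that $s_i$ and $s_j$ are units. For all $l,m$ we have
\begin{equation}\label{eq:ord}
b_{lm}\in\nu_l\,s_m/s+\cO,\qquad b_{il}-b_{jl}\in\cO,\qquad g^{ll}\in s^{-\nu}\cO.
\end{equation}
By \eqref{eq:off} it follows that $R_{il}\in s^{-2}\cO$ for $l\ne i$, and that
\begin{equation}\label{eq:Rij}
R_{ij}\in\tfrac34N\,s_is_j\,s^{-2}+s^{-1}\cO.
\end{equation}

\textbf{Case 1} (the Ricci tensor is diagonal). Then \eqref{eq:Rij} gives $N=0$ at once.

\textbf{Case 2} (the Ricci tensor is conformal Killing). The $(iii)$ and $(ijj)$ components of the conformal Killing equation give $Z_{ij}=0$, where
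\begin{align*}
Z_{ij}&:=g^{ii}\nabla_iR_{ii}-g^{jj}(\nabla_iR_{jj}+2\nabla_jR_{ij})\\
&\phantom{:}=(\p_i-b_{ji})(r_i-r_j)+g^{jj}(3b_{ij}+b_{jj}-2\p_j)R_{ij}+\sum_{l\ne i,j}g^{ll}(b_{il}-b_{jl})R_{il}.
\end{align*}
Put $A=g^{ii}s_i^2$ and $B=g^{jj}s_j^2$, so that $s^\nu A$ and $s^\nu B$ are units. Use \eqref{eq:K} to expand $-4(K_{ik}-K_{jk})$. By \eqref{eq:ord}, the terms containing $g^{ll}$ with $l\ne i,j$ combine to an element of $s^{-\nu-1}\cO$. The term containing $g^{ii}$ is
\[
g^{ii}(2\p_ib_{ki}+b_{ki}^2-b_{ki}b_{ii}-b_{ki}b_{ji})\in\nu_k(\nu_k-2-2\nu)A\,s^{-2}+s^{-\nu-1}\cO.
\]
The term containing $g^{jj}$ is the same with $-B$ in place of $A$. If $\nu_k\neq0$, then $(\nu,\nu_k)$ is $(1,1)$ or $(0,-1)$. So in all cases $\nu_k(\nu_k-2-2\nu)=-3\nu_k$. Summing over $k$ gives
\[
r_i-r_j\in\tfrac34N(A-B)s^{-2}+s^{-\nu-1}\cO.
\]
To leading order, $\p_i-b_{ji}$ multiplies an element of $s^{-\nu-2}\cO$ by $-(2\nu+2)s_i/s$. Likewise $3b_{ij}+b_{jj}-2\p_j$ multiplies an element of $s^{-2}\cO$ by $(4\nu+4)s_j/s$. The last sum in $Z_{ij}$ lies in $s^{-\nu-2}\cO$. Therefore
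\[
Z_{ij}\in\tfrac32N(\nu+1)\,s_i\,(3B-A)\,s^{-3}+s^{-\nu-2}\cO.
\]
If $N\ne0$, then $Z_{ij}=0$ gives $s^\nu(3B-A)\in s\cO$. In the same way $Z_{ji}=0$ gives $s^\nu(3A-B)\in s\cO$. Hence $8s^\nu A\in s\cO$, which is impossible for a unit. This proves the claim.

Now the $\nu_k$ all lie in $\{0,1\}$ if $\nu=1$, and all lie in $\{0,-1\}$ if $\nu=0$. So $N=0$ forces $\omega_k=\omega_0$ for every $k$. As $s\in\mathcal F$, the common value is $1$. We have shown that every prime ideal minimal over a mixed member of $\mathcal F$ contains all of $\mathcal F$. By Lemma \ref{lem:alg}(1), all members of $\mathcal F$ then generate the same ideal. This is also true if no member is mixed. Lemma \ref{lem:alg}(2) and \eqref{eq:q} now give $\p_jb_{ki}=0$.
\end{proof}

\section{Separable Webs with Diagonal Ricci tensor}

\subsection{Decomposition into Warped Products}

With diagonal curvature as the hypothesis, the following list is due to Rajaratnam and McLenaghan \cite{RMb}, building on \cite{Eis,Kal}. See \cite{BKM} for a description by rooted forests in constant curvature. Theorem \ref{thm:rob} shows that it is the list of all orthogonal separable coordinates for the Helmholtz equation. We include a short proof, since we need its details.

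\begin{proposition}[Normal forms]\label{prop:nf}
Let $n\geq2$. Near a regular point, a web is separable with diagonal Ricci tensor if and only if, after renumbering and reparametrizing the coordinates, $g$ has one of the forms
\begin{align*}
\mathrm{(I)}\quad&g=g_1+\dots+g_p,&&p\ge2,\\
\mathrm{(II)}\quad&g=\epsilon\,dx_1^2+\sum_{a=1}^p\rho_a(x_1)^2g_a,&&p\ge1,\quad\epsilon=\pm1,\\
\mathrm{(III)}\quad&g=\sum_{i=1}^m\frac{\Pi'(x_i)}{P_i(x_i)}\,dx_i^2+\sum_{a=1}^p\Pi(e_a)\,g_a,&&p\ge0,\quad m\ge2.
\end{align*}
Here $\Pi(z)=\prod_{i=1}^m(z-x_i)$, the $P_i$ are functions of one variable, the $e_a$ are distinct constants, and the $\rho_a'/\rho_a$ are distinct nowhere zero functions. The remaining indices are partitioned into groups $I_a$. Each $g_a$ is a diagonal metric in the coordinates of $I_a$, whose web is again separable with diagonal Ricci tensor.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:rob}, we must solve \eqref{eq:lc1}, \eqref{eq:dc} and
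\begin{equation}\label{eq:alg}
b_{ki}b_{kj}=b_{ki}b_{ij}+b_{kj}b_{ji}\qquad(i,j,k\text{ distinct}).
\end{equation}
Substitution shows that (I)--(III) are solutions if the $g_a$ are.

Conversely, write $i\to k$, and call $i$ a predecessor of $k$, if $i=k$ or $b_{ki}\ne0$. By \eqref{eq:alg} this relation is transitive, and any two predecessors of an index are comparable. So the predecessors of each index contain a least class of mutually related indices, which we call its root. Related indices have the same root. If there are several roots, grouping the indices by their roots gives (I).

Otherwise the set $C=\{i:i\to k\text{ for all }k\}$ is not empty. Let $i\in C$ and $k\notin C$. Then $b_{ik}=0$, so $b_{ki}$ depends only on $x_i$, by \eqref{eq:lc1} and \eqref{eq:dc}. If also $j\notin C$ and $j\to k$, then \eqref{eq:alg} gives $b_{ki}=b_{ji}$. Group the indices $k\notin C$ according to the family of functions $(b_{ki})_{i\in C}$. Indices in different groups are unrelated, so $g$ is a warped product over the coordinates in $C$. The fibre metrics inherit the equations. If $|C|=1$, this is (II).

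Suppose that $C=\{1,\dots,m\}$ with $m\ge2$. By \eqref{eq:dc}, $b_{ki}$ depends only on $x_i$ and $x_k$. So Lemma \ref{lem:slice} provides functions $\lambda_1(x_1)$ and $\lambda_2(x_2)$ with $b_{21}=\lambda_1'/(\lambda_1-\lambda_2)$ and $b_{12}=\lambda_2'/(\lambda_2-\lambda_1)$. For $k>2$ define $\lambda_k(x_1,x_k)$ by $b_{k1}=\lambda_1'/(\lambda_1-\lambda_k)$.

For $j\in C\setminus\{1\}$ and $k\neq1,j$, equation \eqref{eq:alg} says that $b_{1j}/b_{kj}+b_{j1}/b_{k1}=1$. Hence
\begin{equation}\label{eq:step}
(\lambda_j-\lambda_k)\,b_{kj}=(\lambda_j-\lambda_1)\,b_{1j}.
\end{equation}
Taking $j=2$ shows that $\lambda_k=\lambda_2-\lambda_2'/b_{k2}$ is independent of $x_1$, so it depends only on $x_k$. Now \eqref{eq:lc1} gives $b_{1k}=\lambda_k'/(\lambda_k-\lambda_1)$. Thus $\lambda_k$ is constant for $k\notin C$, while $\lambda_k'\ne0$ for $k\in C$. By \eqref{eq:step},
\begin{equation}\label{eq:ben}
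b_{ki}=\frac{\lambda_i'}{\lambda_i-\lambda_k}\qquad(i\in C,\ k\ne i).
\end{equation}
Taking $\lambda_1,\dots,\lambda_m$ as coordinates and integrating gives (III), with $\lambda_k=e_a$ for $k\in I_a$.
\end{proof}

\subsection{Characterization of KEM webs}

For distinct $i,j,k$ define
\[
T_{ijk}=\nabla_jR^{jk}{}_{ik},\qquad
W_{ijk}=b_{ji}(\p_ib_{ki}+b_{ki}^2)-b_{ki}(\p_ib_{ji}+b_{ji}^2).
\]
Observe that $g_{jj}g_{kk}W_{ijk}$ is the Wronskian of $\p_ig_{jj}$ and $\p_ig_{kk}$ with respect to $x_i$.

\begin{lemma}[The derivative of the curvature]\label{lem:T}
In a separable web with diagonal curvature,
\[
T_{ijk}=\tfrac12b_{ji}(K_{ik}-K_{jk}),\qquad \p_iK_{jk}=T_{ijk}+T_{ikj},\qquad T_{ijk}-T_{ikj}=-\tfrac14g^{ii}W_{ijk}.
\]
\end{lemma}

\begin{proof}
Since the curvature is diagonal, $T_{ijk}=\Gamma^j_{ji}(K_{ik}-K_{jk})$ and $\nabla_lR^{jk}{}_{jk}=\p_lK_{jk}$. The second equation is then the second Bianchi identity.

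For the third, substitute \eqref{eq:K} in
\[
-8(T_{ijk}-T_{ikj})=-4b_{ji}(K_{ik}-K_{jk})+4b_{ki}(K_{ij}-K_{jk})
\]
and collect the coefficients of the $g^{ll}$. The coefficient of $g^{ii}$ is $2W_{ijk}$. For $l\ne i,j,k$ the coefficient is
\[
b_{kl}\,b_{ji}(b_{il}-b_{jl})-b_{jl}\,b_{ki}(b_{il}-b_{kl}).
\]
By \eqref{eq:alg} both products equal $-b_{jl}b_{kl}b_{li}$, so they cancel. The coefficient of $g^{jj}$ is
\[
b_{ji}b_{ij}b_{kj}-b_{ki}(2\p_jb_{ij}+b_{ij}^2-b_{ij}b_{jj})+(b_{ki}-b_{ji})(2\p_jb_{kj}+b_{kj}^2-b_{kj}b_{jj}).
\]
This vanishes by \eqref{eq:alg}, written as $(b_{ki}-b_{ji})b_{kj}=b_{ki}b_{ij}$, together with its $x_j$-derivative
\[
(b_{ki}-b_{ji})\p_jb_{kj}-b_{ki}\p_jb_{ij}=-b_{ji}b_{ij}b_{kj}.
\]
The coefficient of $g^{kk}$ vanishes by antisymmetry in $j,k$.
\end{proof}

\begin{theorem}[Curvature characterization of KEM webs]\label{thm:kem}
For a separable web on a pseudo-Riemannian manifold, the following are equivalent near a regular point.
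\begin{enumerate}
\item The web is a KEM web.
\item The Ricci tensor is diagonal, and $\nabla_jR^{jk}{}_{ik}=\nabla_kR^{kj}{}_{ij}$ for all distinct $i,j,k$.
\item The Ricci tensor is diagonal, and at each step of type $\mathrm{(II)}$ in the recursion of Proposition \ref{prop:nf}, the functions $(\rho_a^2)'$ are constant multiples of one another.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:rob} and Lemma \ref{lem:T}, statement (2) is equivalent to \eqref{eq:dc} together with $W=0$. We use induction on $n$, the case $n=1$ being trivial.

(1)$\Rightarrow$(2). Let $L$ be as in the definition of a KEM web, so that \eqref{eq:ct} holds. If $\lambda_i$ is simple, then $b_{ki}=\lambda_i'/(\lambda_i-\lambda_k)$ for all $k\ne i$. Hence $\p_jb_{ki}=0$ and $\p_ib_{ki}+b_{ki}^2=\lambda_i''/(\lambda_i-\lambda_k)$, which gives $W_{ijk}=0$.

Suppose instead that $i$ belongs to the index set $D$ of a multidimensional eigenspace. Then $\lambda_i$ is constant, and $b_{ki}=0$ for $k\notin D$. For $k\in D\setminus\{i\}$ and $j\notin D$ we have
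\[
\p_jb_{ki}=\p_ib_{kj}=\p_i\bigl(\lambda_j'/(\lambda_j-\lambda_k)\bigr)=0.
\]
So the only equations left to check have $i,j,k\in D$, and they are the same on every leaf. They hold by induction.

(2)$\Rightarrow$(3). At a step of type (II), $W=0$ says that the nowhere zero functions $(\rho_a^2)'$ have vanishing pairwise Wronskians. The $g_a$ inherit the condition $W=0$.

(3)$\Rightarrow$(1). We define $L$ in each case of Proposition \ref{prop:nf}. In case (I), take distinct constant eigenvalues on the factors. In case (III), take $\lambda_i=x_i$ for $i\le m$ and $\lambda_k=e_a$ for $k\in I_a$. In case (II), the hypothesis gives $\rho_a^2=\gamma_a(\lambda_1-e_a)$, where $\lambda_1:=\rho_1^2$ and the $\gamma_a,e_a$ are constants. The $e_a$ are distinct, and we again take $\lambda_k=e_a$ for $k\in I_a$.

In each case \eqref{eq:ct} holds and $L$ is not a multiple of the metric. The leaves of its multidimensional eigenspaces carry constant multiples of the $g_a$, whose webs are KEM webs by induction.
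\end{proof}

The next two examples show that neither condition in \eqref{eq:main} can be omitted.

\begin{example}[A conformally flat metric]\label{ex:cf}
Let $n\geq3$, $s=x_1+\dots+x_n$ and $g=s\sum dx_i^2$. Every $b_{ki}$ equals $1/s$, so the web is separable. Each point is fixed by an isometry that exchanges $\p_j$ and $\p_k$ and preserves the other coordinate fields. Hence $T_{ijk}=T_{ikj}$. But $R_{ij}=\frac34(n-2)s^{-2}\ne0$.
\end{example}

\begin{example}[Schwarzschild and Sol]\label{ex:schw}
The Schwarzschild metric in its usual coordinates is of type (II), with squared warping functions $|1-2\mu/r|$ and $r^2$. For $\mu\ne0$ their derivatives are not proportional, so this Ricci-flat metric has a separable web that is not KEM. The same is true of the homogeneous metric $dt^2+e^{2t}dx^2+e^{-2t}dy^2$.
\end{example}

\section{Main Application: Symmetric Spaces and Einstein Manifolds}\label{sec:app}

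\subsection{Separable Webs in Locally Symmetric Spaces}

\begin{theorem}[Separable webs in locally symmetric spaces]\label{thm:sym}
In a locally symmetric space of any signature, every separable web is a KEM web near each of its regular points. There the metric is a product of one or more metrics of constant curvature, and the web is a product of separable webs on the factors.
\end{theorem}

\begin{proof}
The Ricci tensor is parallel, so the web has diagonal curvature by Theorem \ref{thm:rob}. Since $\nabla R=0$, Theorem \ref{thm:kem} shows that it is a KEM web.

For the second statement, pass to the factors until the metric is one-dimensional or of type (II) or (III). In the latter cases $b_{j1}\ne0$ for all $j>1$. Then $T_{1jk}=T_{1kj}=0$ gives $K_{1k}=K_{jk}=K_{1j}$ for distinct $j,k>1$, so all the $K_{jk}$ are equal. They are constant because $\p_lK_{jk}=\nabla_lR^{jk}{}_{jk}=0$. As the curvature operator is diagonal, the factor has constant curvature.
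\end{proof}

The BEKM separation algorithm decides whether a potential separates in some KEM web \cite[Section 6.3]{RMa}. It is therefore a complete test for orthogonal separability on every locally symmetric space. By Examples \ref{ex:cf} and \ref{ex:schw}, the words ``locally symmetric'' in Theorem \ref{thm:sym} cannot be replaced by ``conformally flat'', ``Einstein'' or ``homogeneous''.

\subsection{Separable Webs in Einstein Manifolds}

Let $n\geq2$, let $\Lambda$ be a constant, and put $\kappa=\Lambda/(n-1)$ and $n_a=|I_a|$. The polynomial conditions below are the ones familiar from constant curvature \cite{Kal,BKM}. The first step of the proof for type (III) is a special case of a known property of Einstein metrics with concircular tensors, see \cite{KM}. What is new is that the list is complete.

\begin{theorem}[Separable webs in Einstein manifolds]\label{thm:ein}
Near a regular point, the metrics with a separable web and $\Ric=\Lambda g$ are exactly the metrics $\mathrm{(I)}$--$\mathrm{(III)}$ in which each $g_a$ has a separable web, $\Ric(g_a)=c_ag_a$ with $c_a$ constant, and respectively:
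\begin{itemize}
\item[\rm(I)] $c_a=\Lambda$ for all $a$.
\item[\rm(II)] The functions $h_a=\rho_a'/\rho_a$ satisfy
\[
-\epsilon\sum_b n_b(h_b'+h_b^2)=\Lambda,\qquad \frac{c_a}{\rho_a^2}-\epsilon\Bigl(h_a'+h_a\sum_bn_bh_b\Bigr)=\Lambda.
\]
\item[\rm(III)] All $P_i$ equal one polynomial $P(z)=-4\kappa z^{m+1}+(\text{terms of degree}\le m)$, and
\[
P(e_a)=0,\qquad c_a=-\tfrac14(n_a-1)P'(e_a).
\]
\end{itemize}
The web is a KEM web unless the $(\rho_a^2)'$ fail to be proportional at some step of type $\mathrm{(II)}$.
\end{theorem}

\begin{proof}
An Einstein metric has diagonal Ricci tensor, so Proposition \ref{prop:nf} and Theorem \ref{thm:kem} apply. In cases (I) and (II), the stated conditions are the equations $r_i=\Lambda$, computed from \eqref{eq:K}.

Suppose $g$ is Einstein of type (III), and fix $i\le m$. We first show that $K_{ij}=\kappa$ for all $j\ne i$. By \eqref{eq:ben} we have $W_{ijk}=0$. So by Lemma \ref{lem:T}, the symmetric quantities $\tau_{jk}:=\p_iK_{jk}$, for distinct $j,k\ne i$, satisfy
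\begin{equation}\label{eq:tau}
K_{ik}-K_{jk}=(x_i-\lambda_j)\,\tau_{jk}.
\end{equation}
From $r_i=r_j$ we get $\sum_{k\ne i,j}\tau_{jk}=0$. Then $\p_ir_j=0$ gives $\p_iK_{ij}=0$ for all $j\neq i$. Differentiating \eqref{eq:tau} now yields
\[
(x_i-\lambda_j)\,\p_i\tau_{jk}=-2\tau_{jk},
\]
and the same holds with $\lambda_k$ in place of $\lambda_j$. Hence $(\lambda_k-\lambda_j)\tau_{jk}=0$. By \eqref{eq:tau} this means $K_{ik}=K_{ij}$, so $K_{ij}=r_i/(n-1)=\kappa$.

For distinct $i,j\le m$, equation \eqref{eq:K} gives
\[
-4K_{ij}=\p_i\p_j\Psi,\qquad \Psi=\sum_{l=1}^m\frac{P_l(x_l)}{\Pi'(x_l)}.
\]
If all $P_l$ equal a polynomial of degree at most $m+1$, the residue theorem shows that $\p_i\p_j\Psi$ is its coefficient of $z^{m+1}$. In general, form $\tilde\Psi$ in the same way from $\tilde P_l=P_l+4\kappa z^{m+1}$. Then $K_{ij}=\kappa$ says that $\p_j\tilde\Psi$ is independent of $x_i$. With the other variables fixed,
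\[
\p_j\tilde\Psi=\frac{\tilde P_i(x_i)+Q(x_i)}{\Pi'(x_i)(x_i-x_j)},
\]
where $Q$ is a polynomial of degree less than $m$ and the denominator has degree $m$. So $\tilde P_i$ is a polynomial of degree at most $m$. The absence of a double pole at $x_i=x_j$ then gives $\tilde P_i=\tilde P_j$. Thus all $P_i$ equal one polynomial $P$ of the stated form.

For any such $P$, and for $i\le m$ and $k\in I_a$, equation \eqref{eq:K} and the residue theorem give
\[
-4K_{ik}=\p_i\sum_{l=1}^m\frac{P(x_l)}{\Pi'(x_l)(x_l-e_a)}=-4\kappa-\frac{P(e_a)}{\Pi(e_a)(e_a-x_i)}.
\]
So $K_{ik}=\kappa$ if and only if $P(e_a)=0$. When this holds for all $a$, we find in the same way, for distinct $j\in I_a$ and $k\in I_b$,
\[
K_{jk}=\kappa+\delta_{ab}\,\frac{K^a_{jk}+\frac14P'(e_a)}{\Pi(e_a)},
\]
where $K^a$ is the sectional curvature of $g_a$. Summing over $k$ shows that the remaining Einstein equations are $\Ric(g_a)=-\frac14(n_a-1)P'(e_a)g_a$. The same formulas prove the converse.
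\end{proof}

\subsection{Non-orthogonal Separation in Riemannian Symmetric Spaces}

We now allow arbitrary separable coordinates, and assume that $g$ is positive definite. We use two published results.

The first is the normal form of Benenti and of Kalnins and Miller, see \cite[Theorem 1]{BDMN} and \cite{Ben}. Separable coordinates can be replaced by equivalent ones $(x_1,\dots,x_m,t_1,\dots,t_r)$ in which the $t_\alpha$ are ignorable and the geodesic Hamiltonian is
\[
H=\tfrac12\sum_ag^{aa}(x)p_a^2+\tfrac12\sum_{\alpha,\beta}g^{\alpha\beta}(x)\pi_\alpha\pi_\beta .
\]
Here $p_a$ and $\pi_\alpha$ are the momenta conjugate to $x_a$ and $t_\alpha$. There are quadratic first integrals $F_1=2H,F_2,\dots,F_m$ with
\begin{equation}\label{eq:st}
\sum_bS_{ab}(x_a)F_b=p_a^2+\theta_a(x_a,\pi),
\end{equation}
where the matrix $S$ is invertible and $\theta_a$ is a quadratic form in $\pi$. In particular the web of $\sum g_{aa}dx_a^2$ is separable.

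The second is that a symmetric space of rank one admits separable coordinates if and only if it is a real or complex space form, see \cite[Section 1, Theorems 2 and 3]{BDMN}.

Let $M=M_0\times M_1\times\dots\times M_p$ be the de Rham decomposition of a simply connected symmetric space, with $M_0$ Euclidean. For $c\ge1$, let $\mathfrak g_c=\mathfrak h_c\oplus\mathfrak m_c$ be the Cartan decomposition of the semisimple isometry algebra of $M_c$ at a point $o$. Let $G_c^o$ be the connected isotropy group. A $G_c^o$-invariant polynomial on $\mathfrak m_c$ extends by parallel transport to a function on $T^*M\cong TM$. We call such a function an \emph{invariant of $M_c$}.

The next lemma rests on the behaviour of Killing tensors along flats, for which compare \cite{MN}.

\begin{lemma}[Invariants and Killing tensors]\label{lem:comm}
An invariant $J$ of $M_c$ Poisson commutes with every local Killing tensor $F$ on $M$.
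\end{lemma}

\begin{proof}
Let $v\in T_oM$ and $w=\grad J(v)\in\mathfrak m_c$. Since $J$ is parallel,
\[
\{J,F\}(v)=\pm(\nabla_wF)(v,\dots,v)=\pm f'(0),
\]
where $f(t)$ is the value of $F$ on the parallel translate of $v$ along the geodesic $\exp(tw)$.

Invariance of $J$ gives $[w,v_c]=0$, where $v_c$ is the component of $v$ in $\mathfrak m_c$. So $v$ and $w$ are tangent to a flat totally geodesic submanifold. On it $F$ restricts to a Killing tensor of Euclidean space, and hence $f$ is a polynomial.

On the other hand, the germs at $o$ of Killing tensors of a given valence form a finite-dimensional $\mathfrak g_c$-module. The element $w\in\mathfrak m_c$ is semisimple, so it acts diagonalizably on the complexified module. Its flow induces parallel transport along $\exp(tw)$. Hence $f$ is a linear combination of exponentials $e^{\lambda t}$. Being also a polynomial, it is constant.
\end{proof}

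\begin{lemma}[Reflections]\label{lem:refl}
If the reflection $\sigma_e$ along a unit vector $e\in\mathfrak m_c$ preserves every invariant polynomial on $\mathfrak m_c$, then $M_c$ has rank one.
\end{lemma}

\begin{proof}
Let $J$ be invariant and let $v\neq0$. Then $J$ is preserved by $\sigma_u$ for each $u$ in the orbit $G_c^o\,e$. Differentiating $J(\sigma_{u(t)}\sigma_{u(0)}v)=J(v)$ along a curve in the orbit gives
\[
\langle\grad J(v),\dot u\rangle\langle v,u\rangle=\langle\grad J(v),u\rangle\langle v,\dot u\rangle.
\]
So $\langle\grad J(v),u\rangle/\langle v,u\rangle$ is a constant $\gamma$ on some non-empty open part of the orbit. The orbit is connected and analytic, and it spans $\mathfrak m_c$ by irreducibility. Hence $\grad J(v)=\gamma v$, so $J$ is constant on spheres. Invariant polynomials separate the orbits of a compact group. Thus $G_c^o$ is transitive on spheres, which means that the rank is one.
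\end{proof}

\begin{theorem}[Separation in Riemannian symmetric spaces]\label{thm:non}
A connected Riemannian locally symmetric space admits separable coordinates on some open set, orthogonal or not, if and only if it is locally a product of real and complex space forms. In particular, no irreducible symmetric space of rank at least two admits them.
\end{theorem}

\begin{proof}
Products of separable coordinates are separable, which gives sufficiency. For necessity, take coordinates in normal form on an open subset of $M$ as above.

After shrinking the domain, for each $a$ the quadratic form $\p H/\p x_a|_{p_a=0}$ is either non-zero at every point or identically zero. In the first case we call $x_a$ \emph{essential}. In the second case only $g^{aa}$ can depend on $x_a$. By \eqref{eq:lc1} it does so through a factor depending on $x_a$ alone. So $x_a$ becomes ignorable after a reparametrization, and we count it among the ignorable coordinates.

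Let $J$ be an invariant of some $M_c$, or let $J=H$. In either case $J$ commutes with all $F_b$ and $\pi_\alpha$, by Lemma \ref{lem:comm}. Its bracket with \eqref{eq:st} gives
\[
\phi_a\frac{\p J}{\p p_a}+2p_a\frac{\p J}{\p x_a}=0,\qquad \phi_a:=\sum_bS_{ab}'F_b-\frac{\p\theta_a}{\p x_a}.
\]
The case $J=H$ shows that $\phi_a=-2g_{aa}\,\p H/\p x_a$, which is even in $p_a$. Hence the part of $J$ that is odd in $p_a$ satisfies the same equation. Suppose this part is non-zero, with lowest term $p_a^dJ_d$. The coefficient of $p_a^{d-1}$ in the equation gives $J_d\,\phi_a|_{p_a=0}=0$, which is impossible if $x_a$ is essential. So \emph{the reflection along each essential direction $\p_a$ preserves every invariant}. Taking $J=|v_c|^2$ shows that each essential direction is tangent to a single factor of $M$.

Let $\mathfrak t$ be the abelian algebra of Killing fields spanned by the ignorable coordinate fields. Pointwise it spans the orthogonal complement of the essential directions. Each Killing field is a sum of Killing fields of the factors. Let $\mathfrak t_c$ be the projection of $\mathfrak t$ to $M_c$, for $c\geq0$.

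Any $\xi\in\mathfrak t_c$ is orthogonal to the essential directions and commutes with $\mathfrak t$. So $\xi=\sum f^\alpha\p_\alpha$, summed over the ignorable coordinates, where the $f^\alpha$ depend only on the essential ones. The mixed components of the Killing equation read $\sum_\alpha g_{\alpha\beta}\p_af^\alpha=0$. Hence the $f^\alpha$ are constant, and $\mathfrak t=\bigoplus_c\mathfrak t_c$.

After a linear change of the ignorable coordinates, we therefore have product coordinates, in which $H=\sum_cH_c$. Levi-Civita's criterion for general separability \cite{Ben} consists of one equation for each pair of coordinates. It holds trivially for a pair containing an ignorable coordinate. For two essential coordinates on $M_c$, it is unaffected by the linear change and involves only $H_c$. So each factor has separable coordinates.

Finally let $c\ge1$. Some essential direction is tangent to $M_c$, since otherwise the commuting Killing fields in $\mathfrak t_c$ would span $TM_c$ and $M_c$ would be flat. By Lemma \ref{lem:refl}, $M_c$ has rank one. By the result of \cite{BDMN} quoted above, it is a real or complex space form.
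\end{proof}

\section{Conclusion}

The separable webs generated by concircular tensors are exactly those satisfying \eqref{eq:main}. For webs that also separate the Helmholtz equation, and so for all separable webs on Einstein manifolds, the only obstruction is a multiply warped product over a one-dimensional base. This obstruction does not occur in locally symmetric spaces.

Our descriptions of webs are local and hold at regular points, although Theorem \ref{thm:rob} holds at every point. We have considered only real coordinates. Non-orthogonal separation has been treated only for Riemannian symmetric spaces, and we have not classified the separable coordinates on their complex hyperbolic factors. Non-orthogonal separation on Einstein manifolds, which include the Kerr metric, and on symmetric spaces of indefinite signature is not settled by this article.

\end{document}
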